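\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\PGL}{PGL}

\title[A Converse to the Theorem of Kuwata and Wang]{Simultaneous Twists of Elliptic Curves and a Converse to the Theorem of Kuwata and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the tuples of $j$-invariants for which elliptic curves over a finitely generated field of characteristic $0$ always have a simultaneous quadratic twist of positive rank. They are exactly the tuples treated by Kuwata and Wang in 1993. In particular, there is no general formula producing such a twist for three curves, for two curves with $j$-invariant $0$, or for two curves with $j$-invariant $1728$.

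The same obstruction shows that Ulas' constructions of cubic twists for two curves and of quartic twists for four curves are optimal. For sextic twists it gives the upper bound six.

We also solve the quadratic problem for constant $j$-invariants over $\BC(t)$, where exactly one further family of tuples occurs.
\end{abstract}

\maketitle

\section{Introduction}

It is easy to give a single elliptic curve $y^2=g(x)$ a point by twisting: one chooses $x$ and twists by $g(x)$. To serve several curves with the same twist is harder. The algebraic approach is to search for an identity which expresses the twist and the points in terms of the coefficients of the curves. Such an identity works over all fields at once, and it needs no information on root numbers or Selmer groups.

The basic example is due to Mestre \cite{mestre} and to Kuwata and Wang \cite{kuwata}. Let $g(x)=x^3+ax+b$ and $f(z)=z^3+cz+d$. Then
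\begin{equation}\label{eq:KW}
 g(x)=u^6f(z)\qquad\text{for}\qquad x=\frac{du^6-b}{a-cu^4},\quad z=\frac{x}{u^2}.
\end{equation}
A derivation over arbitrary fields can be found in \cite[\S2]{gvirtz}. The identity degenerates when $a=c=0$ or $b=d=0$. In all other cases it gives:

\begin{theorem}[\cite{kuwata}]\label{thm:KW}
 Let $E_1$ and $E_2$ be elliptic curves over $\BQ$ whose pair of $j$-invariants is neither $(0,0)$ nor $(1728,1728)$. Then for infinitely many square classes $D$, the quadratic twists of $E_1$ and $E_2$ by $D$ both have positive rank.
\end{theorem}

This leaves the question of whether a better identity could remove the two exceptions or handle a third curve. Pairs were studied further in \cite{coogan,wong}, and Im \cite{im} reached four curves at the price of extending the ground field. Ulas \cite{ulas} found identities for cubic twists of two curves and for quartic and sextic twists of four. Analogues for hyperelliptic Jacobians appear in \cite{jtu,ju,amir}. All of these results are constructions, and to our knowledge no upper bound on the number of curves was known.

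We show that the answer is governed by one finite group: the product of the geometric automorphism groups of the curves, divided by the group used for twisting. If simultaneous twists of order $m$ always exist, then this group is generated by $m-1$ elements (Theorem \ref{thm:obstruction}). In Section \ref{sec:quadratic} we deduce that, over finitely generated fields, \eqref{eq:KW} already covers every tuple of $j$-invariants that can be covered. Section \ref{sec:higher} proves that Ulas' numbers for cubic and quartic twists are best possible. For sextic twists our result is incomplete, since five and six curves remain undecided.

The counterexamples in these sections are defined over function fields in several variables. Section \ref{sec:curve} uses a different argument to find counterexamples over $\BC(t)$, and again obtains an exact criterion.

We do not claim any counterexample over a number field, where there are other sources of points. For instance, Goldfeld's conjecture, of which a proof is given in the preprint \cite{goldfeld}, yields a simultaneous twist for any tuple over $\BQ$ whose root numbers can be made $-1$ together. Our results show that in general such twists do not come from a formula in the coefficients.

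All fields have characteristic $0$. An abelian variety has \emph{positive rank} if it has a rational point of infinite order. We will use the standard fact that an elliptic curve over a finitely generated field has only finitely many torsion points of bounded degree, as one sees by reducing at two closed points of different residue characteristic.

\section{An Obstruction for Generic Twists of Abelian Varieties}\label{sec:obstruction}

Let $\mu_N$ act by group automorphisms on a nonzero complex abelian variety $A$. We call the action \emph{admissible} if each $\zeta\neq1$ has finitely many fixed points. A point of infinite order then has trivial stabiliser. For a field $K\supset\BC$ and $c\in K^*$, choose $s$ with $s^N=c$. The twist $A^{(c)}$ is the form of $A$ over $K$ with
\[
 A^{(c)}(K)=\bigl\{P\in A(K(s)) : \sigma(P)=(\sigma(s)/s)\cdot P\text{ for all }\sigma\in\Gal(K(s)/K)\bigr\}.
\]
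If $m$ divides $N$, then the twist of order $m$ of $A^{(c)}$ by $D\in K^*$ is $A^{(cD^{N/m})}$.

\begin{theorem}\label{thm:obstruction}
 Let $A_1,\dots,A_n$ be complex abelian varieties with admissible actions of $\mu_{N_1},\dots,\mu_{N_n}$, and let $m\geq2$ divide every $N_i$. Put
 \[\Gamma=\mu_{N_1}\times\dots\times\mu_{N_n},\qquad G=\Gamma/\mu_m,\]
 where $\mu_m$ is embedded diagonally. Let $K=\BC(a_1,\dots,a_n)$ be a rational function field in $n$ variables. Suppose that for some $D\in K^*$ all the twists
 \[A_i^{(a_iD^{N_i/m})},\qquad i=1,\dots,n,\]
 have positive rank over $K$. Then $G$ can be generated by $m-1$ elements.
\end{theorem}

No restriction is placed on the degree of $D$ or of the points.

\begin{proof}
 We construct a field with a faithful action of $G$ and estimate its transcendence degree from both sides.

 Choose $s_i$ and $\delta$ with $s_i^{N_i}=a_i$ and $\delta^m=D$. Put $F=\BC(s_1,\dots,s_n)$ and $L=F(\delta)$. Both fields are Galois over $K$, and $\Gal(F/K)=\Gamma$. The given points of infinite order define a point $P=(P_1,\dots,P_n)\in A(L)$ on $A=A_1\times\dots\times A_n$. Since $s_i\delta$ is an $N_i$-th root of $a_iD^{N_i/m}$, we have
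 \begin{equation}\label{eq:equivariance}
  \sigma(P)=\frac{\sigma(\delta)}{\delta}\,\gamma\cdot P
 \end{equation}
 for every $\sigma\in\Gal(L/K)$, where $\gamma$ is the image of $\sigma$ in $\Gamma$.

 Let $Q$ be the image of $P$ in $A/\mu_m$. By \eqref{eq:equivariance}, $Q$ is defined over $F$, and its Galois conjugate under $\gamma\in\Gamma$ is $\gamma\cdot Q$. Hence the subfield $F'\subset F$ generated over $\BC$ by the coordinates of $Q$ is stable under $\Gamma$. An element $\gamma$ acts trivially on $F'$ if and only if $\gamma\cdot P=h\cdot P$ for some $h\in\mu_m$. As every $P_i$ has trivial stabiliser, this means $\gamma\in\mu_m$. Thus $G$ acts faithfully on $F'$.

 \textbf{The transcendence degree of $F'/\BC$ is at most $m-1$.} Suppose not. Then the Zariski closure $W\subset A$ of $P$ over $\BC$ has dimension at least $m$. Choose a basis of $H^0(A,\Omega^1)$ consisting of eigenforms for $\mu_m$. These forms span the cotangent space of $W$ at its generic point. So there are $m$ of them, say $\omega_1,\dots,\omega_m$, whose pullbacks under $P$ are linearly independent in the $L$-vector space $\Omega^1_{L/\BC}$.

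 Let $\chi_1,\dots,\chi_m$ be their characters. The group $\mu_m$ has only $m$ characters, so two of the products $1,\ \chi_1,\ \chi_1\chi_2,\ \dots,\ \chi_1\cdots\chi_m$ agree. Hence some wedge product $\omega=\omega_i\wedge\omega_{i+1}\wedge\dots\wedge\omega_l$, of degree $q\geq1$, is invariant under $\mu_m$. The form $\eta=P^*\omega$ is nonzero, and by \eqref{eq:equivariance} it is fixed by $\Gal(L/F)$. It is therefore a rational $q$-form on the projective space $\BP^n$ with function field $F$.

 Let $Y$ be the normalisation of $\BP^n$ in $L$. The rational map $Y\dashrightarrow A$ given by $P$ is defined in codimension $1$, so $\eta$ has no polar divisor on $Y$. Near a general point of any prime divisor, the map $Y\to\BP^n$ has the form
 \[(w,z_2,\dots,z_n)\mapsto(z_1,\dots,z_n),\qquad z_1=w^e,\]
 in analytic coordinates. For $k\geq1$, both $z_1^{-k}=w^{-ek}$ and $z_1^{-k}dz_1=ew^{e-1-ek}dw$ have a pole along $w=0$. A pole of $\eta$ on $\BP^n$ would thus remain a pole on $Y$. We obtain $0\neq\eta\in H^0(\BP^n,\Omega^q)$, which is impossible.

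 \textbf{The group $G$ is generated by $\trdeg(F'/\BC)$ elements.} Order the monomials in $s_1,\dots,s_n$ lexicographically. Taking the exponent of the leading monomial of a polynomial extends to a homomorphism $v:F^*\to\BZ^n$. Let $r$ be the rank of the lattice $\Lambda=v(F'^*)$. If $v(f_1),\dots,v(f_r)$ are linearly independent, then distinct monomials in $f_1,\dots,f_r$ have distinct values under $v$, and so $f_1,\dots,f_r$ are algebraically independent. Hence $r\leq\trdeg(F'/\BC)$.

 For $\lambda\in\BZ^n$, write $\gamma^\lambda$ for the scalar by which $\gamma\in\Gamma$ multiplies the monomial $s^\lambda$. If $f\in F^*$ satisfies $\gamma(f)=\zeta f$ with $\zeta\in\BC^*$, then comparing leading coefficients gives $\zeta=\gamma^{v(f)}$. Now $\gamma$ has finite order, so $F'$ is spanned over $\BC$ by eigenvectors of $\gamma$. It follows that $\gamma$ acts trivially on $F'$ if and only if $\gamma^\lambda=1$ for all $\lambda\in\Lambda$. Therefore $G$ embeds into $\Hom(\Lambda,\BC^*)\cong(\BC^*)^r$, and a finite subgroup of this torus is generated by $r$ elements.
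\end{proof}

\subsection{Further Remarks}
\subsubsection{Origins of the two estimates}
The correspondence between points of a generic twist and equivariant maps from a linear representation is developed in general by Duncan and Reichstein \cite{duncan}. For $m=2$, the first estimate is a form of Pirola's rigidity theorem for rational curves on Kummer varieties \cite{pirola}. The second is in substance the lower bound of Buhler and Reichstein \cite{buhler} for the essential dimension of an abelian group.

\subsubsection{Hyperelliptic Jacobians}
Let $\ell$ be an odd prime. The action of $\mu_{2\ell}$ on the Jacobian of $y^2=x^\ell+1$ comes from an embedding of $\BZ[\zeta_\ell]$ into the endomorphism ring, so it is admissible. In \cite{jtu}, a twist $D$ is constructed for which four Jacobians of curves $y^2=x^\ell+a_iD$ have positive rank. Theorem \ref{thm:obstruction} with $N_i=m=2\ell$ shows that no general formula can do this for more than $2\ell$ curves.

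\section{Quadratic Twists over Finitely Generated Fields}\label{sec:quadratic}

Let $E:y^2=x^3+\alpha x+\beta$ be an elliptic curve over a subfield of $\BC$. Its geometric automorphism group is $\mu_N$, where $N=6$ if $j(E)=0$, $N=4$ if $j(E)=1728$, and $N=2$ otherwise. We let $\zeta$ act by $(x,y)\mapsto(\zeta^{-2}x,\zeta^{-3}y)$. This action is admissible, and the substitution $(x,y)\mapsto(x/s^2,y/s^3)$ shows that
\[E^{(c)}:\ y^2=x^3+\alpha c^{4/N}x+\beta c^{6/N}.\]
Fractional exponents occur only in vanishing terms, so this equation makes sense over any field containing $\alpha$, $\beta$ and $c$.

For $j_1,\dots,j_n\in\BC$ with corresponding orders $N_1,\dots,N_n$, set
\[G(j_1,\dots,j_n)=(\mu_{N_1}\times\dots\times\mu_{N_n})/\{\pm1\}.\]

\begin{theorem}\label{thm:quadratic}
 For $j_1,\dots,j_n\in\BC$, the following are equivalent.
 \begin{enumerate}
  \item\label{it:twist} For every finitely generated extension $K$ of $\BQ(j_1,\dots,j_n)$ and all elliptic curves $E_1,\dots,E_n$ over $K$ with $j(E_i)=j_i$, there is a $D\in K^*$ such that the quadratic twist of every $E_i$ by $D$ has positive rank.
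  \item\label{it:cyclic} The group $G(j_1,\dots,j_n)$ is cyclic.
  \item\label{it:list} Either $n=1$, or $n=2$ and $(j_1,j_2)\notin\{(0,0),(1728,1728)\}$.
 \end{enumerate}
\end{theorem}

The implication from (\ref{it:list}) to (\ref{it:twist}) is the argument of Kuwata and Wang. The statement for number fields in \cite{wong} excludes only the pair $(0,0)$. By the theorem, it does not extend to finitely generated fields in the case $(1728,1728)$.

\begin{proof}
 Assume (\ref{it:twist}). Choose curves $E_i$ over $k=\BQ(j_1,\dots,j_n)$ with the given invariants, and apply (\ref{it:twist}) to the curves $E_i^{(a_i)}$ over $k(a_1,\dots,a_n)$. The resulting points keep their infinite order over $\BC(a_1,\dots,a_n)$. Theorem \ref{thm:obstruction} with $m=2$ gives (\ref{it:cyclic}).

 The group $G(j_1,\dots,j_n)$ has $2$-rank at least $n-1$. Moreover
 \[G(0,0)\cong\mu_6\times\mu_3,\qquad G(1728,1728)\cong\mu_4\times\mu_2.\]
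 Hence (\ref{it:cyclic}) implies (\ref{it:list}).

 Assume (\ref{it:list}). By adding a second curve if necessary, we may take $n=2$. Write the curves as $y^2=g(x)$ and $y^2=f(z)$ with $g$ and $f$ as in \eqref{eq:KW}, so that $(a,c)\neq(0,0)$ and $(b,d)\neq(0,0)$. If the function $x(u)$ were a constant $\kappa$, comparing coefficients would give $d=0$ and $\kappa c=0$. Since $f$ is separable, this forces $\kappa=0$ and then $b=0$, a contradiction. In the same way $z(u)$ is not constant.

 Therefore, for all but finitely many $u\in K^*$, neither $x(u)$ nor $z(u)$ is the abscissa of a torsion point on its curve. With $D=g(x(u))$, the points $(x(u),1)$ on $Dy^2=g(x)$ and $(z(u),u^{-3})$ on $Dy^2=f(z)$ have infinite order.
\end{proof}

For the pair $(0,0)$ the failure can be stated without reference to ranks, and it has a consequence over $\BQ$.

\begin{corollary}\label{cor:j0}
 Consider the affine Kummer surface
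 \[w^2=(x^3+a)(z^3+b).\]
 \begin{enumerate}
  \item If $a$ and $b$ are indeterminates, then it has no point over $\BC(a,b)$.
  \item For every $e$ there is a bound $B$ with the following property. If $a,b>B$ are distinct primes, then there is no solution in $\BQ(u)$ in which $x$ and $z$ are non-constant of degree at most $e$.
 \end{enumerate}
\end{corollary}

\begin{proof}
 A point over $\BC(a,b)$ gives points with abscissae $x$ and $z$ on the quadratic twists of $y^2=x^3+a$ and $y^2=z^3+b$ by $D=x^3+a\neq0$. By Theorem \ref{thm:obstruction} one of them is torsion, say the first. Then $x/a^{1/3}\in\BC$, so $x=0$ and $D=a$. The second twist now becomes constant over the rational function field $\BC(a^{1/2},b^{1/6})$, over which a constant elliptic curve has only constant points. Thus $z/b^{1/3}\in\BC$ and $z=0$. But $ab$ is not a square.

 For the second part, a solution parametrises the curve
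 \[(X,Z,W)=(x/a^{1/3},\ z/b^{1/3},\ w/\sqrt{ab})\]
 on the fixed surface $W^2=(X^3+1)(Z^3+1)$. This curve is rational, and its degree is bounded in terms of $e$. The surface is birational to a K3 surface and so is not uniruled. Hence it contains only finitely many such curves. Let $k$ be a number field containing $\mu_3$ over which they are all defined, and let $B$ exceed every prime that ramifies in $k$.

 The absolute Galois group of $k(\sqrt{ab})$ then acts on $(a^{1/3},b^{1/3})$ through all of $\mu_3\times\mu_3$. It preserves our curve, which is therefore stable under multiplying $X$ and $Z$ by independent cube roots of unity. This gives a faithful action of $\mu_3\times\mu_3$ on a rational curve, whereas $\PGL_2(\BC)$ has no such subgroup.
\end{proof}

\section{Twists of Higher Order}\label{sec:higher}

The positive assertions in this section are due to Ulas \cite{ulas} over $\BQ$. We include short proofs valid over finitely generated fields, based on the following identity.

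\begin{lemma}\label{lem:four}
 There are nonzero polynomials $\beta,\gamma\in\BQ[b_1,\dots,b_4]$ such that, for each $i$, the polynomial $\beta+\gamma b_i$ is a square $y_i^2$ and the function $\beta/(\gamma b_i)$ is not constant.
\end{lemma}

\begin{proof}
 Completing the square, write
 \[(T-b_1)\cdots(T-b_4)=Y(T)^2-(\beta+\gamma T)\]
 with $Y$ monic quadratic, and put $y_i=Y(b_i)$. This expression is unique, so $\beta$ and $\gamma$ are symmetric in the $b_i$. The example $T^4-T$ shows $\gamma\neq0$. Adding a constant $c$ to every $b_i$ adds $c$ to $-\beta/\gamma$. In particular $\beta\neq0$. Moreover, $-\beta/\gamma=\kappa b_i$ with $\kappa$ constant would force $\kappa=1$, contrary to symmetry.
\end{proof}

\subsection{Curves with $j$-invariant $1728$}

\begin{theorem}\label{thm:quartic}
 The following holds if and only if $n\leq4$: for every finitely generated field $K$ and all $a_1,\dots,a_n\in K^*$, there is a $D\in K^*$ such that every curve $y^2=x^3+a_iDx$ has positive rank.
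\end{theorem}

\begin{proof}
 If the assertion holds for $K=\BQ(a_1,\dots,a_n)$, then by Theorem \ref{thm:obstruction} the group $\mu_4^n/\mu_4\cong\mu_4^{n-1}$ is generated by three elements. So $n\leq4$.

 Conversely, take $n=4$ and substitute $b_i=a_iv_i^4$ in Lemma \ref{lem:four}. For $D=\beta\gamma$, the point $(\beta/v_i^2,\ \beta y_i/v_i^3)$ lies on the $i$-th curve and satisfies
 \[\frac{x^2}{a_iD}=\frac{\beta}{\gamma b_i}.\]
 A $K$-rational torsion point on $y^2=x^3+cx$ comes from a torsion point of degree at most $4$ on $y^2=x^3+x$. Its value of $x^2/c$ therefore lies in a finite set depending only on $K$. Since $\beta/(\gamma b_i)$ is a non-constant function of $v=(v_1,\dots,v_4)$, all four points have infinite order for $v\in K^4$ outside a hypersurface.
\end{proof}

\subsection{Curves with $j$-invariant $0$}

\begin{theorem}\label{thm:sextic}
 For $m\in\{3,6\}$, consider the assertion that for every finitely generated field $K$ and all $a_1,\dots,a_n\in K^*$, there is a $D\in K^*$ such that every curve $y^2=x^3+a_iD^{6/m}$ has positive rank.
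 \begin{enumerate}
  \item For $m=3$, it holds if and only if $n\leq2$.
  \item For $m=6$, it holds if $n\leq4$ and fails if $n\geq7$.
 \end{enumerate}
\end{theorem}

\begin{proof}
 The group $\mu_6^n/\mu_3$ has $2$-rank $n$, and $\mu_6^n/\mu_6$ has $2$-rank $n-1$. Theorem \ref{thm:obstruction} gives $n\leq2$ and $n\leq6$ respectively.

 For the positive assertions it suffices, as in the previous proof, to find families of points on which $x^3/(a_iD^{6/m})$ is not constant. For $m=6$, substitute $b_i=a_iv_i^6$ in Lemma \ref{lem:four} and put $D=\beta^2\gamma$. The points $(\beta/v_i^2,\ \beta y_i/v_i^3)$ then have $x^3/(a_iD)=\beta/(\gamma b_i)$.

 For $m=3$, put
 \[v_1=\frac{a_1+1-a_2u^6}{2},\qquad v_2=\frac{a_1-1-a_2u^6}{2u^3}.\]
 Then $D:=v_1^2-a_1$ equals $u^6(v_2^2-a_2)$. The points $(D,\ v_1D)$ and $(D/u^2,\ v_2D)$ lie on the two curves, and $x^3/(a_iD^2)=v_i^2/a_i-1$ is not constant.
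\end{proof}

\section{Quadratic Twists over the Function Field of the Complex Line}\label{sec:curve}

The proof of Theorem \ref{thm:obstruction} used that $F$ is a rational function field. Over $\BC(t)$ it is replaced by the function field of a curve of high genus, and we count moduli instead. The guiding principle, due to Graber, Harris, Mazur and Starr \cite{ghms}, is that sections over a very general curve should be accounted for by rationally connected subvarieties. In our situation this can be proved directly.

\begin{theorem}\label{thm:curve}
 For $j_1,\dots,j_n\in\BC$, the following are equivalent.
 \begin{enumerate}
  \item\label{it:twistC} For all elliptic curves over $\BC(t)$ with $j$-invariants $j_1,\dots,j_n$, there is a $D\in\BC(t)^*$ such that all their quadratic twists by $D$ have positive rank.
  \item\label{it:pgl} The group $G(j_1,\dots,j_n)$ embeds into $\PGL_2(\BC)$.
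  \item\label{it:listC} Either the conditions of Theorem \ref{thm:quadratic} hold, or $n=3$ and no $j_i$ equals $0$ or $1728$.
 \end{enumerate}
\end{theorem}

Thus both exceptions in Theorem \ref{thm:KW} are already necessary over $\BC(t)$. The additional triples come from the familiar construction with Legendre forms; compare \cite{im}.

\begin{proof}
 A finite abelian subgroup of $\PGL_2(\BC)$ is cyclic or a Klein four-group. The group $G(j_1,\dots,j_n)$ has order $N_1\cdots N_n/2$, and it is a Klein four-group exactly when $n=3$ and all $N_i=2$. So (\ref{it:pgl}) and (\ref{it:listC}) are equivalent.

 Assume (\ref{it:listC}). In the cyclic case, the argument with \eqref{eq:KW} applies unchanged, except that we now discard countably many values of $u$. In the remaining case each $j_i$ has six Legendre parameters, so we can write the curves as
 \[c_iy^2=x(x-1)(x-\lambda_i)\]
 with $c_i\in\BC(t)^*$ and distinct $\lambda_i\in\BC$. By Tsen's theorem, the smooth conic
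 \[(\lambda_2-\lambda_3)c_1z_1^2+(\lambda_3-\lambda_1)c_2z_2^2+(\lambda_1-\lambda_2)c_3z_3^2=0\]
 has a point over $\BC(t)$, and hence uncountably many. Its equation says that $c_iz_i^2=p-q\lambda_i$ for some $p$ and $q$. The function $x=p/q$ is not constant on the conic. For $D=qx(x-1)$, the point $(x,z_i/q)$ lies on the twist of the $i$-th curve by $D$. After discarding countably many points of the conic, all three have infinite order. This proves (\ref{it:twistC}).

 Now assume (\ref{it:twistC}), with $n\geq2$. Let $k$ be the algebraic closure of $\BQ(j_1,\dots,j_n)$ in $\BC$, and choose elliptic curves $E_i$ over $k$ with $j(E_i)=j_i$. Choose $24n$ complex numbers $\theta_{il}$ which are algebraically independent over $k$, and put
 \[a_i=\prod_{l=1}^{24}(t-\theta_{il}).\]
 Let $Z\to\BP^1$ be the smooth projective cover obtained by extracting an $N_i$-th root of each $a_i$. It is Galois with group $\Gamma=\prod\mu_{N_i}$. Its inertia group at $\theta_{il}$ is $\mu_{N_i}$, and it is unramified elsewhere because every $N_i$ divides $24$.

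 Apply (\ref{it:twistC}) to the curves $E_i^{(a_i)}$. As at the beginning of the proof of Theorem \ref{thm:obstruction}, the points $P_i$ of infinite order give a $\Gamma$-equivariant morphism
 \[Z\to(E_1\times\dots\times E_n)/\{\pm1\},\]
 and $G=G(j_1,\dots,j_n)$ acts faithfully on its image $Y$. Since $G$ is not trivial, $Y$ is a curve. Let $C$ be its normalisation. It is enough to prove that $C$ has genus $0$.

 The map $Z\to C$ induces a non-constant map $f:\BP^1\to C/G$, so $C/G\cong\BP^1$. Let $z_1,\dots,z_r$ be the branch points of $C\to C/G$, let $m_1,\dots,m_r$ be their ramification indices, and set
 \[\tau=\sum_{j=1}^r\Bigl(1-\frac1{m_j}\Bigr).\]
 Each $m_j$ divides $12$, as the exponent of $G$ does. Let $d$ be the transcendence degree over $k$ of the field of definition of $Y$.

 \subsection*{Claim: if $C$ has positive genus, then $d>\tau-1$.}
 The Riemann--Hurwitz formula gives $\tau\geq2$. Write $e$ for the degree of $f$ and $e_x$ for its ramification index at $x$, and put
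 \[R=\sum_{j=1}^r\ \sum_{f(x)=z_j}(e_x-1).\]
 The inertia group $\mu_{N_i}$ has nontrivial image in $G$, so $f$ maps each $\theta_{il}$ to some $z_j$. For $x=\theta_{il}$ we use the inequality
 \[e_x-1\geq(e_x-1)\Bigl(1-\frac1{m_j}\Bigr)\geq e_x\Bigl(1-\frac1{m_j}\Bigr)-\frac{11}{12}.\]
 At any other point $x$ over $z_j$, the cover $Z\to\BP^1$ is unramified. Hence $m_j$ divides $e_x$, and $e_x-1\geq e_x(1-1/m_j)$. Summing, we find $R\geq e\tau-22n$.

 Choose the coordinate on $C/G$ over the algebraic closure of the field of definition of $Y$. The $z_j$ are defined over this field, and $f$ has at most $2e-2-R$ further branch points. So the $z_j$ and all branch points of $f$ are defined over an algebraically closed field $k'\subset\BC$ with
 \[\trdeg(k'/k)\leq d+2e-2-R.\]
 By the Riemann existence theorem, $f=f_0\circ M$ with $f_0\in k'(t)$ and $M\in\PGL_2(\BC)$. Every $\theta_{il}$ lies in $M^{-1}(\BP^1(k'))$. Their algebraic independence now gives
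 \[24n\leq\trdeg(k'/k)+3\leq d+1-e(\tau-2)+22n\leq d+3-\tau+22n.\]
 Thus $d\geq\tau+2n-3>\tau-1$, and the claim follows.

 We treat two curves first and then reduce the general case to this one.

 \textbf{The case $n=2$:} Suppose that $C$ has positive genus. We bound the eigenspaces of $G$ in $H^0(C,\Omega^1)$. The invariant part is zero because $C/G\cong\BP^1$. By the Chevalley--Weil formula, the eigenspace of a nontrivial character has dimension $-1+\sum_j\alpha_j$ for certain $\alpha_j\in\{0,1/m_j,\dots,(m_j-1)/m_j\}$. So every eigenspace has dimension at most $\tau-1$. Lemma \ref{lem:K3} below, applied to the strict transform of $Y$ on the Kummer K3 surface of $E_1\times E_2$, gives $d\leq\tau-1$. This contradicts the claim. Hence $C$ has genus $0$, and a second application of the lemma shows that $Y$ is defined over $k$.

 \textbf{The case $n>2$:} For $i\geq2$, let $Y_i$ be the image of $Y$ in $(E_1\times E_i)/\{\pm1\}$. The case $n=2$, applied to the points $P_1$ and $P_i$, shows that $Y_i$ is a rational curve defined over $k$. Its projection to $E_1/\{\pm1\}$ is not constant. Otherwise $P_1$ would be a constant point of infinite order, and $Y_i$ would be birational to $E_i$. So each $Y_i$ is finite over $E_1/\{\pm1\}$.

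 The set of points of $(E_1\times\dots\times E_n)/\{\pm1\}$ which project into every $Y_i$ is therefore closed, defined over $k$, and of dimension $1$. The curve $Y$ is one of its components, so $d=0$. If $C$ had positive genus, the claim would give $0>\tau-1\geq1$. Hence $C$ has genus $0$, which proves (\ref{it:pgl}).
\end{proof}

It remains to supply an equivariant form of the well-known bound on the dimension of a family of curves on a K3 surface.

\begin{lemma}\label{lem:K3}
 Let $X$ be a K3 surface over an algebraically closed field $k\subset\BC$. Let a finite group $G$ act on $X$, and let $\chi$ be its character on $H^0(X,\Omega^2)$. Let $Y\subset X_\BC$ be a $G$-stable integral curve with normalisation $C$. Then the field of definition of $Y$ has transcendence degree at most $\dim H^0(C,\Omega^1)^\chi$ over $k$.
\end{lemma}

\begin{proof}
 Let $B$ be the closure over $k$ of the point $[Y]$ in the Hilbert scheme of $X$. We have to bound $\dim B$. After shrinking $B$, it is smooth, it parametrises $G$-stable integral curves $Y_b$, and the normalisation $\mathcal C$ of the universal family is smooth over $B$ with the normalisations $C_b$ as fibres. The natural map $\Phi:\mathcal C\to X$ is equivariant. The dimension of $H^0(C_b,\Omega^1)^\chi$ is constant on $B$ and equals that of $H^0(C,\Omega^1)^\chi$.

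 Fix a nonzero $2$-form $\omega$ on $X$ and a point $b\in B(k)$. Given $v\in T_bB$, lift $v$ locally to a vector field $\tilde v$ along $C_b$, contract $\Phi^*\omega$ with $\tilde v$, and restrict the result to $C_b$. Two lifts differ by a vector field tangent to the curve $C_b$, so they give the same $1$-form. We obtain a linear map
 \[T_bB\to H^0(C_b,\Omega^1),\]
 whose image lies in the $\chi$-eigenspace because $G$ acts trivially on $B$.

 Suppose $v$ lies in the kernel. Since $\omega$ is nondegenerate, $d\Phi(\tilde v)$ is tangent to $Y_b$ at a general point. Hence the section of the normal bundle of the integral curve $Y_b$ determined by $v$ vanishes. The space of such sections is the tangent space of the Hilbert scheme, so $v=0$.
\end{proof}

\begin{remark}
 The triples which distinguish Theorem \ref{thm:curve} from Theorem \ref{thm:quadratic} owe their twists to a conic. Over $\BC(t)$ this conic always has a point. For generic twists in several variables it has none, and Theorem \ref{thm:obstruction} shows that no other construction can take its place.
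\end{remark}

\end{document}
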